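# Weak Localization in an Integrable Cavity beyond the Diagonal Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average magnetoconductance of a rectangular cavity with narrow leads, keeping all interference terms. The closed cavity is modeled by Poisson levels and eikonal wave functions, and within this ensemble the results are exact. For any number of modes and any coupling strength the conductance rises linearly in $|B|$, unless the lead positions are related by inversion. The slope is an explicit sum over families of periodic orbits. For single-mode leads we obtain the complete line shape. The diagonal approximation, on which the prediction of a linear line shape has rested, gives no effect in this regime.

---

The average conductance of a ballistic cavity carries a signature of the classical motion inside it. Baranger, Jalabert, and Stone [1] predicted a Lorentzian weak-localization line for chaotic cavities and a linear one for regular cavities, and both shapes have been observed [2]. They paired each reflected path with its time reverse (the diagonal approximation) and, in the regular case, estimated the distribution of enclosed areas heuristically. Their numerical work also showed that the neglected interference terms are large. For chaotic cavities these terms are now understood, through random matrix theory [3] and through pairs of correlated trajectories [4]. Regular cavities have no comparable theory [5]. Sums over classical paths fail to conserve current [6]. Adding paths diffracted at the leads cures this [7], but those sums are numerical and must be cut off at a finite length, which rounds the linear peak.

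In this paper we derive the linear line shape of a regular cavity without any expansion in paths, coupling strength, or inverse mode number. We treat a rectangle at high energy, with a fixed number of lead modes and a flux of order $\phi_0=hc/e$. We show that the magnetoconductance has a cusp, prove that its sign is that of weak localization, and calculate its slope. For single-mode leads we find the conductance at all fields. The areas that control the effect turn out to be those of *transmitted* paths.

Our ensemble is the regular counterpart of random matrix theory. It rests on two standard hypotheses which we do not prove: the levels are uncorrelated, as conjectured by Berry and Tabor [8], and the field enters the wave functions through the eikonal phase. Such spectra are familiar from billiards with point scatterers and antennas [9]. Once the ensemble is defined we make no further approximation.

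We begin with the classical areas. The cavity is $0<x<a$, $0<y<b$, with leads of width $W$ at $(x_1,0)$ and $(x_2,b)$. We use the gauge $\vec A=B(x-a/2)\hat y$ and write $\beta=2\pi B/\phi_0$ and $\Phi=Bab/\phi_0$. Unfolding the reflections at the side walls replaces $x$ by an angle $U$, with $U=\pi x/a$ on $[0,\pi]$ and
$$x-\frac a2=-\frac{4a}{\pi^2}\sum_{m\ \rm odd}\frac{\cos mU}{m^2}.$$
All summation indices are positive. A path at angle $\theta$ to the $y$ axis advances $U$ by $\pi\alpha$ in each crossing, where $\alpha=(b/a)\tan\theta$. An upward or downward crossing adds $\pm F(U)$ to the area $\int\vec A\cdot d\vec l/B$, with
$$F(U)=\frac{b}{\pi\alpha}\int_U^{U+\pi\alpha}\Big(x-\frac a2\Big)\,dU' .\tag{1}$$
The function
$$g(U)=\frac{4ab}{\pi^3\alpha}\sum_{m\ \rm odd}\frac{\tan(m\pi\alpha/2)}{m^3}\cos mU\tag{2}$$
satisfies $g(U+\pi\alpha)+g(U)=-F(U)$ term by term. For almost every $\theta$ the tangent is $O(m^{3/2})$, by the Borel–Cantelli lemma, so $g$ is continuous. The area along any path is therefore the change in a function that equals $g$ on the lower wall and $-g$ on the upper wall. Since $g$ is even, this function is the same for all four velocities at a point of the wall.

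A path that returns to its own lead thus has an area $\pm[g(U')-g(U)]$ with end points less than $W$ apart. This vanishes as $W/a\to0$, however long the path. *At fixed flux, the coherent-backscattering term of Ref. [1] becomes independent of the field when the leads are narrow.*

In the same limit, all paths of direction $\theta$ from lead 1 to lead 2 have the area ${\cal A}(\theta)=-g(U_1)-g(U_2)$, where $U_i=\pi x_i/a$. Expanding the tangent in partial fractions gives
$$
{\cal A}=\frac{16ab}{\pi^4}\sum_{m,n\ \rm odd}\frac{\cos mU_1+\cos mU_2}{m^4(\alpha^2-n^2/m^2)}
=(1-\omega^2)\sum_{m,n\ \rm odd}\Big[\frac{c_{mn}}{\omega-\omega_{mn}}-\frac{c_{mn}}{\omega+\omega_{mn}}\Big].\tag{3}
$$
Here $\omega=\sin\theta$ and $\omega_{mn}=na/\sqrt{n^2a^2+m^2b^2}$. The coefficients obey
$$|c_{mn}|\le \frac{C(1-\omega_{mn}^2)}{m^4\omega_{mn}}\le \frac{C}{m^2n(m+n)},$$
so they are absolutely summable. Throughout, $C$ denotes constants independent of $B$.

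The poles lie at $\tan\theta_{pq}=pa/qb$, with $p$ and $q$ odd and coprime. These are the directions of the periodic orbits that enclose flux, known from the orbital magnetism of the square [10]. Let $\Lambda$ be the even function of period 2 equal to $1-6z^2+4z^3$ on $[0,1]$, so that $\sum_{l\ \rm odd}l^{-4}\cos\pi lz=\pi^4\Lambda(z)/96$. The terms $(n,m)=(lp,lq)$ then combine into a pole in $\theta$ with residue
$$R_{pq}=\frac{a^2b^2\,[\Lambda(qx_1/a)+\Lambda(qx_2/a)]}{12\,pq\,\ell_{pq}^2},\qquad \ell_{pq}^2=p^2a^2+q^2b^2.\tag{4}$$

Each pole contributes a $1/{\cal A}^2$ tail to the area distribution. Since the poles are dense, we need a bound on their combined effect. Write $|\chi|_1=\min(1,|\chi|)$, and let ${\cal A}'$ be any part of the series (3). Boole's identity [11] gives
$$\int_0^1|\beta{\cal A}'|_1^2\,d\omega\le16|\beta|{\sum}'|c_{mn}|,\qquad \int_0^1|\beta{\cal A}|_1\,d\omega=O(\beta\ln|\beta|).\tag{5}$$

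We now turn to the quantum problem. An eigenfunction of the rectangle consists of four plane waves at angle $\theta$. Its normal derivative on the lower wall is proportional to $\cos\theta\,\sin k_xx$. On the upper wall it is the same up to a parity $\eta=\pm1$. Projecting onto the modes of lead $i$ gives a real vector $r_i$, with $\|r_i\|\le C\cos\theta$. In the eikonal approximation the field multiplies all four waves by $e^{i\beta g}$ on the lower wall and by $e^{-i\beta g}$ on the upper wall. Up to an overall phase, the coupling vector of the level is then
$$v=r_1+\eta\,e^{i\chi}r_2,\qquad \chi=\beta{\cal A}(\theta).\tag{6}$$
The conductance $(e^2/h)T$ follows from the usual reaction matrix [12],
$$K=\bar K+\sum_j\frac{v_jv_j^\dagger}{\xi_j},\qquad S=\frac{1-iK}{1+iK},\qquad T={\rm Tr}\,P_2SP_1S^\dagger .\tag{7}$$
Here $P_i$ projects on lead $i$, and $\xi_j=\pi(E-E_j)/\Delta$ with $\Delta$ the mean level spacing. The reactance $\bar K$ is real and symmetric, with no elements between the two leads.

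In our ensemble the $\xi_j$ form a Poisson process of density $1/\pi$, summed symmetrically about zero, and the $v_j$ are drawn independently. The angle $\theta$ is uniform on $(0,\pi/2)$, and $\eta$ is an independent random sign. The distribution of $(r_1,r_2)$ at given $\theta$ depends continuously on $\theta$ and does not depend on $B$. We assume that both leads couple to the direction $\theta_{11}$, meaning that $r_1$ and $r_2$ are both nonzero there with positive probability. The leads are otherwise arbitrary. Since $\int d\xi\,[1-\cos(y/\xi)]=\pi|y|$, we have for every Hermitian $Y$
$$\langle e^{i{\rm Tr}\,YK}\rangle=\exp\big(i\,{\rm Tr}\,Y\bar K-\langle|v^\dagger Yv|\rangle\big).\tag{8}$$
The quantity we seek is $\delta T(B)=\langle T\rangle_B-\langle T\rangle_0$.

The basic step is to add one level to an arbitrary Hermitian $K$. Let $D=(1+iK)^{-1}$, so that $\|D\|\le1$ and $T=4\,{\rm Tr}\,P_2DP_1D^\dagger$. The new level changes $D$ by $-iDvv^\dagger D/(\xi+i\zeta)$, where $\zeta=v^\dagger Dv$. Its width is
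$$\Gamma={\rm Re}\,\zeta=\|Dv\|^2=\|D^\dagger v\|^2.$$
Using $\int d\xi/(\xi+i\zeta)=-i\pi$ and $\int d\xi/|\xi+i\zeta|^2=\pi/\Gamma$, we find the integrated change in transmission,
$$
I(K,v)\equiv\int\frac{d\xi}{\pi}\Big[T\Big(K+\frac{vv^\dagger}{\xi}\Big)-T(K)\Big]
=\frac{4\|P_2Dv\|^2\,\|P_1D^\dagger v\|^2}{\Gamma}-8\,{\rm Re}\;v^\dagger DP_1D^\dagger P_2Dv .\tag{9}
$$
Write $\Gamma$ as the mean of $\|Dv\|^2$ and $\|D^\dagger v\|^2$. The first term is then a function of the pair $(Dv,D^\dagger v)$ that is homogeneous of degree two and smooth away from the origin. Its second derivatives are therefore bounded, however narrow the resonance. The second term is a polynomial. With $r=r_1+\eta r_2$ it follows that
$$|I(K,v)-I(K,r)-I(K',v)+I(K',r)|\le C\|r\|\,\|v-r\|\,\|D-D'\|.\tag{10}$$

Now let the background $K$ be real, so that $D$ is symmetric, and take $\eta=1$. Define
$$u_\pm=D(r_1\pm r_2),\qquad \Gamma_\pm=\|u_\pm\|^2,\qquad f_\pm=\|P_1u_\pm\|^2/\Gamma_\pm,\qquad J={\rm Im}\,u_+^\dagger P_1u_- .$$
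Up to a phase $Dv=c\,u_+-is\,u_-$, with $c=\cos(\chi/2)$ and $s=\sin(\chi/2)$. Because $D^\dagger D=(1+K^2)^{-1}$ is real, $\Gamma=c^2\Gamma_++s^2\Gamma_-$. Setting $\Pi=c^2\Gamma_+f_++s^2\Gamma_-f_-$, we have
$$\|P_1D^\dagger v\|^2=\Pi-J\sin\chi,\qquad \|P_2Dv\|^2=\Gamma-\Pi-J\sin\chi .$$
Their product divided by $\Gamma$ is
$$\Pi-J\sin\chi-c^2\Gamma_+f_+^2-s^2\Gamma_-f_-^2+\frac{\sin^2\chi}{\Gamma}\Big[\tfrac14\Gamma_+\Gamma_-(f_+-f_-)^2+J^2\Big].\tag{11}$$
Everything here except the last term is a linear combination of $1$, $\cos\chi$, and $\sin\chi$. The same is true of the second term in Eq. (9). Reversing $\eta$ sends $\chi$ to $\chi+\pi$, so the average over $\eta$ makes all these terms independent of $\chi$. The $\eta$ average of $I(K,v)-I(K,r)$ is therefore
$$w(\chi)=2\,\Omega\sqrt{\Gamma_+\Gamma_-}\,\sin^2\chi\left[\frac1{c^2\Gamma_++s^2\Gamma_-}+\frac1{s^2\Gamma_++c^2\Gamma_-}\right],\tag{12}$$
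where
$$\Omega=\tfrac14\sqrt{\Gamma_+\Gamma_-}\,(f_+-f_-)^2+\frac{J^2}{\sqrt{\Gamma_+\Gamma_-}}\ \ge0 .$$
*In any time-reversal invariant background, a relative phase between the couplings of a level to the two leads cannot lower its average contribution to the transmission.*

In the actual cavity all levels acquire phases at once. To handle this, let each level independently receive its phase with probability $t$, and call the resulting matrix $K_t$. The Poisson property gives [13]
$$\frac{d}{dt}\langle T(K_t)\rangle=\langle I(K_t,v)-I(K_t,r)\rangle,\tag{13}$$
with the added level independent of $K_t$.

Set $\epsilon=\langle\cos^2\theta\,|\chi|_1\rangle$. The difference $K_t-K_0$ is a Poisson sum of the form (7). As in Eq. (8), the real and imaginary parts of its elements are Cauchy variables, here of width at most $C\epsilon$. Hence $\|D_t-D_0\|\le\min(2,\|K_t-K_0\|)$ has mean $O(\epsilon\ln\epsilon)$. Equation (10) now allows us to replace $K_t$ in Eq. (13) by the real matrix $K_0$, and integrating over $t$ yields
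$$\delta T=\langle w(\chi)\rangle+O(\epsilon^2\ln\epsilon).\tag{14}$$
For the rectangle, Eq. (5) shows that the error is $O(\beta^2\ln^3|\beta|)$.

It remains to evaluate $\langle w\rangle$ at small field. Let $H(\omega,\chi)\,d\omega$ be $(2/\pi)\,d\theta$ times the average of $w(\chi)$ at fixed $\theta$, so that $\langle w\rangle=\int_0^1 H(\omega,\beta{\cal A})\,d\omega$. By the regularity of $I$, the function $w$ and its first two derivatives are $O(\cos^2\theta)$. Thus $H$ and its first two $\chi$ derivatives are bounded. Moreover $H$ is continuous in $\omega$, and it vanishes together with $\partial_\chi H$ at $\chi=0$. Consequently
$$|H(\omega,\chi+\chi')-H(\omega,\chi)|\le C\big(|\chi|_1|\chi'|_1+|\chi'|_1^2\big).\tag{15}$$

Keep a finite number of families $(p,q)$ in Eq. (3). By Eqs. (5) and (15) and the Schwarz inequality, the discarded families change $\langle w\rangle$ by at most $C|\beta|(\sum'|c_{mn}|)^{1/2}$. This is an arbitrarily small multiple of $|\beta|$. The retained terms form a rational function of $\omega$, and the region away from its poles contributes $O(\beta^2)$. Near a pole, Eq. (15) lets us drop the regular part at a cost $O(|\beta|^{3/2})$. Changing the variable to $\chi$ and using dominated convergence, we find that the pole contributes
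$$\frac2\pi|\beta R_{pq}|\int_{-\infty}^\infty\frac{d\chi}{\chi^2}\,\langle w(\chi)\rangle_{pq}+o(\beta).$$
Here $\langle\cdots\rangle_{pq}$ is the average over the zero-field matrix $K_0$ and over couplings at $\theta=\theta_{pq}$.

Since $w$ has period $\pi$ and $\sum_{n\in\mathbb Z}(\chi+n\pi)^{-2}=1/\sin^2\chi$, Eq. (12) gives
$$\int_{-\infty}^\infty \frac{w\,d\chi}{\chi^2}=\int_0^\pi \frac{w\,d\chi}{\sin^2\chi}=4\pi\Omega .$$
Inserting Eq. (4), we obtain our main result,
$$\boxed{\;\delta T=\frac{4\pi}{3}\,|\Phi|\sum_{\substack{p,q\ {\rm odd}\\ \rm coprime}}\frac{ab\,\big|\Lambda(qx_1/a)+\Lambda(qx_2/a)\big|}{pq\,(p^2a^2+q^2b^2)}\;\langle\Omega\rangle_{pq}+o(\Phi).\;}\tag{16}$$

No term in this sum is negative, and the first is strictly positive when $x_1+x_2\ne a$. Indeed, $\Lambda$ decreases strictly on $[0,1]$ and $\Lambda(1-z)=-\Lambda(z)$, so the geometrical factor for $p=q=1$ is nonzero.

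To see that $\langle\Omega\rangle_{11}>0$, take nonzero $r_1,r_2$ in the support of the couplings at $\theta_{11}$, and consider $K=\bar K+(r_1+r_2)(r_1+r_2)^T/\xi$. With $\zeta_i=r_i^T(1+i\bar K)^{-1}r_i$, the rank-one formula used above gives
$$J=\frac{2\xi\,{\rm Re}\,\zeta_1\,{\rm Re}\,\zeta_2}{|\xi+i\zeta_1+i\zeta_2|^2}\ne0 .$$
The matrix $K_0$ lies arbitrarily close to this $K$ with positive probability. It suffices that a large window $|\xi_j|<L$ contain exactly one suitable level, because the remaining levels contribute a variance $O(1/L)$. If instead $x_1+x_2=a$, Eq. (3) gives ${\cal A}=0$ and there is no magnetoconductance. *Apart from this inversion-symmetric placement, the average conductance has a linear cusp with a positive slope, for every mode number and coupling strength.*

The average in Eq. (16) can be done in closed form for two identical point contacts facing each other, with $x_1=x_2$ and $\bar K=0$. Then $v=r\,(1,\eta e^{i\chi})$, where the scalar $r$ has mean square $2\gamma\cos^2\theta$ at fixed $\theta$. The average $S$ matrix is $(1-\gamma)/(1+\gamma)$, so $\gamma=1$ is ideal coupling.

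At $B=0$ the eigenvectors of $K$ are $(1,\pm1)$, and its eigenvalues $\tan\tau_\pm$ are independent Cauchy variables of width $\gamma$. It follows that $f_\pm=1/2$, $\Gamma_\pm=2r^2\cos^2\tau_\pm$, and
$$\Omega=\tfrac12r^2\cos\tau_+\cos\tau_-\sin^2(\tau_+-\tau_-).$$
Thus $\langle\Omega\rangle_{pq}=2\gamma\cos^2\theta_{pq}\,\langle\cos^3\tau\rangle\langle\sin^2\tau\cos\tau\rangle$. For ideal coupling $\tau$ is uniform on $(-\pi/2,\pi/2)$, the last two averages are $4/3\pi$ and $2/3\pi$, and
$$\delta T=\frac{128}{27\pi}\,|\Phi|\sum_{\substack{p,q\ {\rm odd}\\ \rm coprime}}\frac{ab^3\,q\,|\Lambda(qx_1/a)|}{p\,(p^2a^2+q^2b^2)^2}+o(\Phi).\tag{17}$$
This has no adjustable parameter. In a square, the shortest family alone contributes a slope of $(32/27\pi)\,|\Lambda(x_1/a)|$ per flux quantum.

For single-mode leads, with any positions, couplings, and reactances, we can go beyond small fields. In terms of Pauli matrices, write $K=\kappa_0+\vec\kappa\cdot\vec\sigma$. Then $T=4(\kappa_1^2+\kappa_2^2)/|z|^2$ with $z=(1+i\kappa_0)^2+\vec\kappa^{\,2}$. Since $|z|^{-2}=-{\rm Im}\,z^{-1}/2\kappa_0$, the Fourier transform of the Yukawa potential gives
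$$\frac1{|z|^2}=\int dX_0\,d^3X\;h\,e^{i(X_0\kappa_0+\vec X\cdot\vec\kappa)},\tag{18}$$
where $h=e^{-X}/16\pi X$ for $X\equiv|\vec X|>|X_0|$, and $h=0$ otherwise. The numerator of $T$ acts on $h$ as $-4\nabla_\perp^2$, with $\nabla_\perp^2=\partial_1^2+\partial_2^2$. By Eq. (8), the average of the exponential is
$$Z_B=e^{i(X_0\bar\kappa_0+X_3\bar\kappa_3)-\psi_B},\qquad \psi_B=\tfrac12\big\langle\|v\|^2\,|X_0+\vec X\cdot\vec n|\big\rangle ,$$
where $\vec n=v^\dagger\vec\sigma v/\|v\|^2$ is a unit vector. The field rotates $\vec n$ about the third axis through the angle $\chi$.

For $X\le|X_0|$ the argument of the absolute value has a fixed sign. The $\eta$ average then removes $n_1$ and $n_2$, so $Z_B=Z_0$. For $X>|X_0|$, the exponent $\psi_B$ departs from the same axially symmetric linear expression by $O(X-|X_0|)$, and its azimuthal mean is independent of $B$. Expanding about that mean shows that the azimuthal mean of $Z_B-Z_0$ is $O[(X-|X_0|)^2]$. The jump of $h$ on the cone therefore contributes nothing to the difference [14]. With $\vartheta$ the polar angle of $\vec X$, the line shape is
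$$\delta T=\frac1{4\pi}\int_{X>|X_0|}dX_0\,d^3X\;\frac{e^{-X}}{X^3}\Big[(X^2+3X+3)\sin^2\vartheta-2(1+X)\Big](Z_0-Z_B).\tag{19}$$

For the facing contacts this simplifies. In cylindrical coordinates $(\rho,\varphi,X_3)$, the $\eta$ average gives $\psi_B=\gamma\rho\,M_B(|X_0|/\rho,\varphi)$, where
$$M_B(y,\varphi)=\frac4\pi\int_0^{\pi/2}d\theta\,\cos^2\theta\;\max\big(y,\ |\cos[\varphi-\beta{\cal A}(\theta)]|\big).$$
Thus $Z_0-Z_B$ is independent of $X_3$ and vanishes for $\rho\le|X_0|$. Integrating $h$ over $X_3$ gives the Bessel function ${\rm K}_0(\rho)/8\pi$, which is unchanged by $\nabla_\perp^2$. The $\rho$ integral then leaves
$$\delta T=\frac1\pi\int_0^1dy\int_0^{2\pi}d\varphi\,\big[{\cal L}(\gamma M_0)-{\cal L}(\gamma M_B)\big],\tag{20}$$
with
$${\cal L}(x)=\int_0^\infty\rho^2\,{\rm K}_0(\rho)\,e^{-x\rho}\,d\rho=\frac{d^2}{dx^2}\frac{\arccos x}{\sqrt{1-x^2}} .$$
The function ${\cal L}$ is convex, and $M_B$ is an average of rotations of $M_0$. Jensen's inequality therefore gives $\delta T\ge0$. *For facing contacts, zero field is a global minimum of the average conductance at every coupling strength.*

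The weak-coupling limit shows which paths interfere. The term of Eq. (20) linear in $\gamma$ cancels. Using ${\cal L}''(0)=9\pi/2$, the integrals in the quadratic term are elementary, and
$$\delta T=4\gamma^2\Big\langle1-\Big|\cos\frac{\chi-\chi'}2\Big|^3-\Big|\sin\frac{\chi-\chi'}2\Big|^3\Big\rangle+O(\gamma^3).\tag{21}$$
Here $\chi$ and $\chi'$ belong to independent directions, each weighted by $(4/\pi)\cos^2\theta$. Their difference is the magnetic phase of a loop that runs from one lead to the other on one torus and returns on a different torus. Such a loop changes its direction by diffraction at the contacts, the mechanism identified numerically in the circular billiard [7]. As a check, Eqs. (21) and (16), obtained by different methods, both give $(32/\pi)\gamma^2|\beta|\sum|R_{pq}|\cos^2\theta_{pq}$ for the cusp at weak coupling.

These results have definite limits. The ensemble describes $k\to\infty$ at fixed $kW$ and fixed flux, and it omits evanescent lead modes. At finite $k$ the eikonal form fails in narrow zones around the resonant directions, and we expect this to round the tip of the cusp. We have proved $\delta T\ge0$ at all fields only for facing contacts. The circular billiard is not covered, since its levels come in time-reversed pairs that the field splits.

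To summarize, within the Berry–Tabor ensemble the linear weak-localization line of a regular cavity survives the inclusion of all interference terms. Its sign follows from an inequality for a single level, and its slope from the periodic orbits of the cavity. With narrow leads the effect lies entirely outside the diagonal approximation. The predicted dependence of the slope on the lead positions, including its vanishing at $x_1+x_2=a$, offers a direct experimental test.

---

[1] H. U. Baranger, R. A. Jalabert, and A. D. Stone, Phys. Rev. Lett. **70**, 3876 (1993); Chaos **3**, 665 (1993).

[2] A. M. Chang, H. U. Baranger, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. **73**, 2111 (1994); Y. Lee, G. Faini, and D. Mailly, Phys. Rev. B **56**, 9805 (1997).

[3] Z. Pluhař, H. A. Weidenmüller, J. A. Zuk, C. H. Lewenkopf, and F. J. Wegner, Ann. Phys. (N.Y.) **243**, 1 (1995).

[4] K. Richter and M. Sieber, Phys. Rev. Lett. **89**, 206801 (2002); S. Heusler, S. Müller, P. Braun, and F. Haake, *ibid.* **96**, 066804 (2006).

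[5] For a review see R. A. Jalabert, arXiv:1601.02237. Path sums for the square are studied by P. Pichaureau and R. A. Jalabert, Eur. Phys. J. B **9**, 299 (1999).

[6] T. Blomquist and I. V. Zozoulenko, Phys. Rev. B **64**, 195301 (2001).

[7] L. Wirtz, C. Stampfer, S. Rotter, and J. Burgdörfer, Phys. Rev. E **67**, 016206 (2003); I. Březinová, C. Stampfer, L. Wirtz, S. Rotter, and J. Burgdörfer, Phys. Rev. B **77**, 165321 (2008).

[8] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[9] P. Šeba, Phys. Rev. Lett. **64**, 1855 (1990); E. Bogomolny, U. Gerland, and C. Schmit, Phys. Rev. E **63**, 036206 (2001); T. Tudorovskiy, U. Kuhl, and H.-J. Stöckmann, arXiv:1011.6272. On the Cauchy law of such spectral sums, see M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[10] K. Richter, D. Ullmo, and R. A. Jalabert, Phys. Rep. **276**, 1 (1996).

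[11] For finitely many $c_j>0$, the set of real $\omega$ on which $|\sum c_j/(\omega-\omega_j)|>\lambda$ has length $2\sum c_j/\lambda$; see L. H. Loomis, Bull. Am. Math. Soc. **52**, 1082 (1946). The series (3) converges absolutely almost everywhere. Splitting it by sign and applying Fatou's lemma shows that $|{\cal A}'|>\lambda$ on a set of length at most $8\sum'|c_{mn}|/\lambda$. Integration over $\lambda$ gives Eq. (5). General tail asymptotics for such series are due to A. Poltoratski, Proc. Am. Math. Soc. **124**, 2455 (1996).

[12] C. Mahaux and H. A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, Amsterdam, 1969); Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.

[13] This is the perturbation formula for Poisson processes; see G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017). Keeping only the levels with $|\xi_j|<L$ and differentiating the Poisson sum gives Eq. (13), with the integral in Eq. (9) restricted to $|\xi|<L$. Since $|\zeta|\le\|v\|^2$ is bounded, the restricted integral tends to $I$ uniformly in $K$ and $v$. One then integrates over $t$ and lets $L\to\infty$.

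[14] Let $j_\delta$ be a fixed smooth, rotationally symmetric probability density, scaled to the four-ball of radius $\delta$. The product of $T$ with the Fourier transform of $j_\delta$ tends boundedly to $T$, and it is the transform of the integrable function $-4\nabla_\perp^2(h*j_\delta)$. This function is axially symmetric, so $Z_B-Z_0$ may be replaced by its azimuthal mean. In the layer $0<X-|X_0|<4\delta$ that mean is $O(\delta^2)$, while $\int|\nabla_\perp^2j_\delta|=O(\delta^{-2})$. The layer therefore contributes at most a constant times the integral of $h$ over a layer of thickness $O(\delta)$, which tends to zero. Beyond the layer, $\nabla_\perp^2(h*j_\delta)$ tends to $\nabla_\perp^2h$ and is dominated by the integrable function $Ce^{-X}(1+X^2)/X^3$. This proves Eq. (19).
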